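\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\del}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sym}[1]{\langle #1\rangle}
\newcommand{\claim}[2]{\smallskip\noindent{\bfseries Claim #1.} {\itshape #2}\par}
\DeclareMathOperator{\imm}{im}
\DeclareMathOperator{\Hom}{Hom}

\title{On the inequalities of Fr\"olicher type for compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We add to the Angella--Tomassini inequality a new family of inequalities between Bott-Chern, Aeppli and Hodge numbers, whose equality case is again the $\del\delbar$-Lemma. We then determine, in every dimension $n\geq3$ and up to a multiple of the first non-K\"ahlerness degree, all linear inequalities between cohomological invariants that are equalities for projective manifolds.
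\end{abstract}

\maketitle

\section*{Introduction}

D. Angella and A. Tomassini proved in \cite{AT} that the Bott-Chern, Aeppli, Hodge and Betti numbers of a compact complex manifold $X$ satisfy
\begin{equation}\label{eq:AT}
\Delta^{p,q}:=h^{p,q}_{BC}+h^{p,q}_{A}-h^{p,q}_{\delbar}-h^{p,q}_{\del}\;\geq\;0
\end{equation}
and $\Delta^k:=h^k_{BC}+h^k_A-2b_k\geq0$. They also showed that all the {\em non-K\"ahlerness degrees} $\Delta^k$ vanish exactly when $X$ satisfies the $\del\delbar$-Lemma.

Their result has been refined by D. Popovici, J. Stelzig and L. Ugarte \cite{PSU}, using the higher pages of the Fr\"olicher spectral sequence, and by J. Stelzig and S. O. Wilson \cite{SW}, using the cohomology of $\ker d^c$. Upper bounds were given by D. Angella and N. Tardini \cite{ATa}; see \cite{St3} for a survey. All these inequalities are formal: the double complex of forms is a sum of squares and zigzags \cite{KQ,St1}, and they can be checked on each summand. But inequalities of analytic origin exist too. For instance, $\Delta^1$ vanishes on every compact complex surface \cite{Te,ATV}. It is thus natural to ask for the list of {\em all} inequalities of this kind in a given dimension.

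The corresponding question for linear relations was studied by J. Stelzig \cite{St2}; see also \cite{Ch}. For relations one may work with formal differences of manifolds. For inequalities one needs actual manifolds on which a prescribed zigzag outnumbers all the others. Long zigzags are known to occur, for example by \cite{BR}, but we know of no such control on the remaining summands.

\medskip

In this paper we first prove new inequalities. Set
\begin{align*}
U^{p,q}&:=\sum_{j\geq1}\Big((h_A-h_{\del})^{p-j,\,q-j+1}+(h_A-h_{\delbar})^{p-j,\,q-j}\Big)\;,\\
\Theta^{p,q}&:=\max\Big\{0,\ \tfrac12\sum_{j\leq0}\Delta^{p+j,q+j}-\tfrac12\sum_{j>0}\Delta^{p+j,q+j}\Big\}\;.
\end{align*}
We then construct the manifolds needed for the converse. Call {\em defect} a real linear combination of cohomological invariants of $n$-folds that vanishes on all projective $n$-folds. Here we allow the Betti, Hodge, Bott-Chern, Aeppli and Varouchas numbers, all pages of the Fr\"olicher spectral sequence and, more generally, all zigzag multiplicities.

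\smallskip
\noindent{\bfseries Theorem} (see Theorems \ref{thm:A} and \ref{thm:C} and Corollary \ref{cor:list}){\bfseries.} {\itshape
Every compact complex manifold satisfies
\begin{equation}\label{eq:new}
U^{p,q}\;\geq\;\Theta^{p,q}+\Theta^{p-1,q}\;,
\end{equation}
with equality for all $p,q$ exactly when the $\del\delbar$-Lemma holds.

For $n\geq3$, a defect is non-negative on all compact complex $n$-folds with $\Delta^1=0$ if and only if it is non-negative on each admissible zigzag with $\Delta^1=0$.

Among defects involving only Bott-Chern, Aeppli and Hodge numbers, \eqref{eq:AT} and \eqref{eq:new} imply every inequality valid for threefolds and, for $n\geq4$, every inequality valid for $n$-folds with $h^1_A=h^1_{BC}$.}
\smallskip

In particular, any non-negative defect becomes formal after adding a multiple of $\Delta^1$. The main step is Theorem \ref{thm:B}, which isolates each admissible zigzag, whatever its length and position, with five exceptions up to symmetry. The exceptions start in degree one and are the reason for the condition on $\Delta^1$. We settle four of them for $n=3$ and none of them for $n\geq4$.

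Our manifolds are finite quotients of torus bundles. The strategy of making one invariant dominate the others, by means of finite groups acting on products of curves, follows S. Schreieder's work on Hodge numbers of projective varieties \cite{Sc}. We also use the Godeaux--Serre construction and A. J. Sommese's Lefschetz theorem.

\section{Preliminaries and notations}

Let $X$ be a compact connected complex manifold of dimension $n\geq3$, and let $A_X$ be its double complex of forms. (The restriction on $n$ plays no role in Theorem \ref{thm:A}.) We write $h^k_\sharp:=\sum_{p+q=k}h^{p,q}_\sharp$, and set $h^{p,q}_\sharp=0$ for $(p,q)\notin[0,n]^2$. Integration pairs $H_{BC}(X)$ perfectly with $H_A(X)$, see \cite{Sw}.

We recall the following facts from \cite{KQ,St1}. The complex $A_X$ is a direct sum of squares and of finitely many {\em zigzags}, that is, chains of one-dimensional spaces linked by $\del$ and $\delbar$. The multiplicity $m_Z(X)$ of a zigzag $Z$ is well defined. It is preserved by {\em $E_1$-isomorphisms}, the morphisms inducing isomorphisms on $H_{\delbar}$ and $H_\del$.

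A zigzag with one vertex is a {\em dot}. Any other zigzag is {\em proper}: it has {\em sources} in some total degree $k$, called its {\em degree}, and {\em sinks} in total degree $k+1$. The $\del\delbar$-Lemma holds if and only if no proper zigzag occurs. Squares contribute to no cohomology. Bott-Chern cohomology counts dots and sinks, and Aeppli cohomology counts dots and sources. Dolbeault cohomology counts the vertices meeting no $\delbar$-arrow. De Rham cohomology counts each zigzag of odd length in the degree containing most of its vertices.

The multiplicities are invariant under conjugation $Z\mapsto\bar Z$ and under duality $Z\mapsto Z^\vee$, which moves $(p,q)$ to $(n-p,n-q)$. Only {\em admissible} proper zigzags occur, namely those lying in $[0,n]^2$ and avoiding its four corners. Put $\sym Z:=Z\oplus\bar Z\oplus Z^\vee\oplus\bar Z^\vee$.

The Hodge diamonds of projective $n$-folds span the space of all arrays with the Hodge symmetries \cite{KS}. So a defect $\Phi$ vanishes on $\sym Z$ when $Z$ is a dot, and
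\begin{equation}\label{eq:phi}
\Phi(X)\;=\;\tfrac14\sum_{Z\text{ admissible}}m_Z(X)\,\Phi\sym Z\;.
\end{equation}

The zigzags of degree one are the sub-chains of
\begin{equation}\label{eq:deg1}
(0,2)\longleftarrow(0,1)\longrightarrow(1,1)\longleftarrow(1,0)\longrightarrow(2,0)\;.
\end{equation}
There are six of them up to conjugation. The number $\Delta^1$ vanishes on $Z_0:=[(0,1)\to(1,1)\leftarrow(1,0)]$ and is positive on the other five. We call these five, their conjugates and their duals {\em exceptional}. Thus $\Delta^1(X)=0$ means that no exceptional zigzag occurs, while $h^1_A=h^1_{BC}$ means that no zigzag of degree one occurs.

The bigraded diagram
$$\cD^k(X)\;:=\;\big(\del,\delbar\colon H^k_A(X)\rightrightarrows H^{k+1}_{BC}(X)\big)$$
is a representation of a quiver of type $A$. Its non-simple indecomposable summands are the proper zigzags of degree $k$ in $A_X$. Throughout, the constants in $O(\cdot)$ depend only on $n$.

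\begin{lem}\label{lem:stable}
If one representation of this quiver is a subquotient of another, and their dimensions differ by at most $\eta$, then their multiplicities differ by $O(\eta)$.
\end{lem}

\begin{proof}
There are finitely many indecomposables $I$, and the matrix $(\dim\Hom(I,I'))$ is unitriangular in a suitable order \cite[Chapter IX]{ASS}. So each multiplicity is a fixed linear combination of the functions $\dim\Hom(I,\cdot)$. These change by $O(\eta)$, by the long exact sequence of $\Hom$ and $\mathrm{Ext}$.
\end{proof}

Every finite group $G$ acts freely on smooth complete intersections $Y_G$ of any positive dimension in suitable projective spaces \cite{Se}. We always take $\dim Y_G\geq2$, so that $b_1(Y_G)=0$. The next lemma will let us prescribe cup products.

\begin{lem}\label{lem:cut}
Let $G$ act freely on a projective manifold $Y$ of dimension $k+d$, with $k,d\geq1$. Let $L$ be an invariant ample class, and $\lambda\in H^{2d}(Y;\Q)$ an invariant algebraic class. Then, for some $m$, there is a smooth connected invariant $k$-fold $B_0\subset Y\times\mathbb P^m$ with the following properties.
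\begin{itemize}
\item The restriction $H^j(Y\times\mathbb P^m)\to H^j(B_0)$ is bijective for $j<k$ and injective for $j=k$.
\item The push-forward of $[B_0]$ to $Y$ is $\kappa L^d+\kappa'\lambda$, with $\kappa,\kappa'\neq0$.
\end{itemize}
\end{lem}

\begin{proof}
After rescaling, $L$ comes from a very ample line bundle on $Y/G$, and $\lambda$ is the class of a cycle on $Y/G$. The structure sheaves of the components of this cycle give $\xi\in K^0(Y/G)$ with $\mathrm{ch}(\xi)=\lambda+(\text{higher terms})$. Write $\xi=[\mathcal F_1]-[\mathcal F_2]$ with $\mathcal F_1,\mathcal F_2$ locally free. Choose a surjection $(L^{-q})^{\oplus t}\to\mathcal F_2$ with $t>d$, and let $\mathcal F_3$ be its kernel.

For $p\gg q$, the bundle $\mathcal E:=(\mathcal F_1\oplus\mathcal F_3)\otimes L^p$ has rank $t$, and $\mathcal E\otimes L^{-1}$ is globally generated. Since $\mathrm{ch}(\mathcal E)=te^{(p-q)L}+\lambda+(\text{terms of degree}>2d)$, Newton's identities give
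$$c_d(\mathcal E)\;=\;\tbinom td(p-q)^dL^d+(-1)^{d-1}(d-1)!\,\lambda\;.$$
Take a general section of the ample, globally generated bundle $\mathcal E\boxtimes\mathcal O(1)$ on $(Y/G)\times\mathbb P^{t-d}$, and let $B_0$ be the preimage of its zero locus. It is smooth of dimension $k$, and its class pushes forward to $c_d(\mathcal E)$. The statement on cohomology is Sommese's theorem \cite[Theorem 7.1.1]{La}.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}

Consider the vertices of bidegree $(p,q)$ of the zigzags of $A_X$. Let $\delta^{p,q}$ be the number of dots. Let $a^{p,q}$, $u^{p,q}$, $v^{p,q}$ count the sinks meeting, respectively, two arrows, only a $\del$-arrow, and only a $\delbar$-arrow. Let $f^{p,q}$, $x^{p,q}$, $y^{p,q}$ count the sources in the same way. (The numbers $a$ and $f$ are the Varouchas numbers used in \cite{AT}.) Then
\begin{equation}\label{eq:count}
h_{BC}=\delta+a+u+v\;,\quad h_A=\delta+f+x+y\;,\quad h_{\delbar}=\delta+u+x\;,\quad h_\del=\delta+v+y\;,
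\end{equation}
so that $\Delta^{p,q}=a^{p,q}+f^{p,q}$. Counting each arrow at both ends gives
\begin{equation}\label{eq:arrows}
(f+x)^{p-1,q}=(a+u)^{p,q}\;,\qquad (f+y)^{p,q-1}=(a+v)^{p,q}\;.
\end{equation}
Conjugation fixes $a$ and $f$, and exchanges $u$ with $v$ and $x$ with $y$. Duality exchanges $(a,u,v)$ with $(f,x,y)$.

\begin{thm}\label{thm:A}
Inequality \eqref{eq:new} holds on every compact complex $n$-fold, for all $0\leq p,q\leq n$. It is an equality for all these $p,q$ if and only if the manifold satisfies the $\del\delbar$-Lemma.
\end{thm}

\begin{proof}
By \eqref{eq:count} and \eqref{eq:arrows},
$$(h_A-h_\del)^{p-1,q}+(h_A-h_{\delbar})^{p-1,q-1}\;=\;a^{p,q}+a^{p-1,q}+u^{p,q}-u^{p-1,q-1}\;.$$
Summing along a diagonal, we obtain
\begin{equation}\label{eq:U}
U^{p,q}\;=\;u^{p,q}+R^{p,q}+R^{p-1,q}\;,\qquad\text{where}\quad R^{p,q}:=\sum_{j\leq0}a^{p+j,q+j}\;.
\end{equation}
We have $a^{p,q}=f^{n-q,n-p}$, and the two bidegrees lie on the same diagonal. So the sum of $a$ over a diagonal is half the sum of $\Delta$ over it. Hence
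$$R^{p,q}\;=\;\tfrac12\sum_{j\in\Z}\Delta^{p+j,q+j}-\sum_{j>0}a^{p+j,q+j}\;.$$
Since $0\leq a\leq\Delta$, we get $R^{p,q}\geq\Theta^{p,q}$, and \eqref{eq:new} follows.

If equality always holds, then $u=0$. By symmetry $v=x=y=0$, so no proper zigzag occurs, since it would have an end. The converse is clear.
\end{proof}

\begin{ex}
On the Iwasawa manifold all the $\Delta^{p,q}$ vanish, by the table in \cite{AT}, whereas $U^{2,0}=h^{1,0}_A-h^{1,0}_\del=1$. So \eqref{eq:new} detects a failure of the $\del\delbar$-Lemma that \eqref{eq:AT} misses. On a Hopf surface, $U^{1,1}=\Theta^{1,1}=1$.
\end{ex}

\section{Proof of Theorems \ref{thm:B} and \ref{thm:C}}

We begin with an approximate computation of the zigzags of a torus bundle.

Let a finite group $G$ act freely on a compact K\"ahler manifold $B$ of dimension $N$. Let $P\to B$ be an equivariant holomorphic principal bundle whose fibre is a complex torus of dimension $s\geq1$. Suppose that $P$ has connection forms $\theta_1,\dots,\theta_s$ of type $(1,0)$ spanning a $G$-stable space, and that the pure-type components of each $d\theta_i$ are closed. Put $X:=P/G$ and $n:=N+s$, and let $V$ be the span of the $\theta_i$ and $\bar\theta_i$.

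The forms on $X$ coming from torus-invariant forms on $P$ make up the complex $\mathsf A:=(A_B\otimes\Lambda V)^G$. The torus acts holomorphically, hence trivially, on $H_{\delbar}(P)$. By averaging, $\mathsf A\subset A_X$ is an $E_1$-isomorphism; compare \cite{Ta}.

On $\mathsf A$ we write $\del=\del_0+\del_1$ and $\delbar=\delbar_0+\delbar_1$, where $\del_0,\delbar_0$ act on $A_B$ and $\del_1,\delbar_1$ are $A_B$-linear. These four operators anticommute. The last two act on
$$\cC^{j}:=\bigoplus_i\cC^{j,i}\;,\qquad \cC^{j,i}:=\big(H^j(B)\otimes\Lambda^iV\big)^G\;,$$
mapping $\cC^{j,i}$ to $\cC^{j+2,i-1}$. Put $D:=\del_1\delbar_1$, and let $\cD^k(\cC)$ be the diagram $\del_1,\delbar_1\colon\cC^{k-1,1}\rightrightarrows\cC^{k+1,0}$. All subspaces below are bigraded.

\begin{prop}\label{prop:bundle}
Let $k\geq1$ and $\eta\geq0$, and suppose that $\dim\cC^j\leq\eta$ for $j\leq k-2$. Assume either that $N=k$ and $s=1$, or that $N=k+1$ and the following two conditions hold.
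\begin{itemize}
\item[(a)] The kernel of $D$ on $\bigoplus_{i\geq2}\cC^{k-1,i}$ has a subspace of codimension at most $\eta$ contained in $\cC^{k-1,2}\cap\ker\del_1\cap\ker\delbar_1$.
\item[(b)] The forms $\int\del_1y\wedge y'$ and $\int\delbar_1y\wedge y'$ vanish identically on a subspace of $\cC^k$ of codimension at most $\eta$.
\end{itemize}
Then every proper zigzag of degree at most $n-1$ has the same multiplicity in $A_X$ and in $\cD^k(\cC)$, up to $O(\eta)$.
\end{prop}

\begin{proof}
Let $F^j\subset\mathsf A$ consist of the forms of base degree at least $j$. We use the same symbol for the induced filtration of $H_A(X)$. For $u\in\mathsf A$, let $u_j$ be its component of base degree $j$. Let $\mathcal N\subset H_A(X)$ be the common kernel of $\del,\delbar\colon H_A(X)\to H_{BC}(X)$.

\claim{1}{Every Aeppli class in $F^j$ has a representative $u\in F^j$ with $\del_0u_j=\delbar_0u_j=0$. The leading class $[u_j]\in\cC^j$ lies in $\ker D$. If it vanishes, then $[u]\in F^{j+1}$.}
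We have $\del_0\delbar_0u_j=0$. By the $\del\delbar$-Lemma on $B$, $u_j$ is the sum of a closed form and of some $\del_0v+\delbar_0v'$. Subtracting $\del v+\delbar v'$ from $u$ gives the first statement, and the last one follows in the same way. The component of base degree $j+4$ of $\del\delbar u=0$ shows that $Du_j\in\imm\del_0+\imm\delbar_0$, so $D[u_j]=0$.

\claim{2}{Let $u\in F^j$ and $v\in F^{j'}$ be such representatives. Then $\int\del u\wedge v$ vanishes if $j+j'>2N-2$, and equals $\int\del_1[u_j]\wedge[v_{j'}]$ if $j+j'=2N-2$. The same holds for $\delbar$.}
Indeed, $\del u\equiv\del_1u_j+\del_0u_{j+1}$ modulo $F^{j+3}$, and $\int\del_0u_{j+1}\wedge v_{j'}=0$.

\claim{3}{For $i\leq2$, every $[y]\in\cC^{j,i}\cap\ker D$ is the leading class of an Aeppli class. If $i=2$ and $\del_1[y]=\delbar_1[y]=0$, this Aeppli class can be taken in $\mathcal N$.}
The form $\del\delbar y=Dy$ is an exact form on $B$, so it equals $\del\delbar g$ for a form $g$ on $B$. Take $u:=y-g$. If $\del_1y=\del_0\delbar_0v$, then
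$$\del u-\del\delbar v\;=\;-(\del_0\delbar_1+\del_1\delbar_0)v-\del_0g\;.$$
This is a closed form on $B$ lying in $\imm\del_0+\imm\delbar_0$, so it is $\del\delbar$-exact. The same argument applies to $\delbar u$.

\smallskip

By Claim 1, $F^{k-1}$ has codimension $O(\eta)$ in $H_A(X)$. By duality, the diagram $\cD^j(X)$ is determined by the pairings of Claim 2 between the total degrees $j$ and $2n-1-j$.

Suppose $N=k$ and $s=1$. On $F^{k-1}$ the pairings depend only on leading classes, and they involve only $\cC^{k-1,1}\times\cC^{k-1,2}$. The operator $D$ maps $\cC^{k-1,2}$ to $\cC^{k+3,0}$, which is dual to $\cC^{k-3,0}$. So, by Claim 3, the leading classes form a subspace of codimension $O(\eta)$ in $\cC^{k-1}$. Since $\cC^{k-1,2}$ is dual to $\cC^{k+1,0}$, we conclude by Lemma \ref{lem:stable}.

Suppose $N=k+1$. By (b) and Claim 2, both pairings vanish identically on a subspace $\mathcal I\subset F^k$ of codimension $O(\eta)$. Let $\mathcal S\subset H^k_A(X)$ be the image of $\cC^{k-1,1}$. The classes coming from $\cC^{k-1,0}$ lie in $\mathcal N$. Hence, by (a) and Claims 1 and 3, the space $\mathcal S+\mathcal I+\mathcal N$ has codimension $O(\eta)$ in $H_A(X)$.

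In degrees at least $n$ this space coincides with $\mathcal I+\mathcal N$. So $\del$ and $\delbar$ map the elements of $\mathcal I$ of degree at most $n-1$ into its annihilator, which has dimension $O(\eta)$. By Lemma \ref{lem:stable}, the proper zigzags of degree at most $n-1$ are, up to $O(\eta)$, those of $\cC^{k-1,1}\rightrightarrows H^{k+1}_{BC}(X)$.

These two maps factor through $\cC^{k+1,0}\to H^{k+1}_{BC}(X)$, whose kernel is the image of $H^{k-1}_A(\mathsf A/A_B^G)$ under $\del\delbar$. The argument of Claim 1 bounds the dimension of the latter space by $\sum_{j\leq k-2}\dim\cC^j$. A last application of Lemma \ref{lem:stable} ends the proof.
\end{proof}

We can now isolate a given zigzag.

\begin{thm}\label{thm:B}
Let $n\geq3$, let $Z$ be an admissible zigzag that is not exceptional, and let $\varepsilon>0$. There is a compact connected complex $n$-fold $X$ with $\Delta^1(X)=0$ such that $m_Z(X)>0$ and
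$$m_{Z'}(X)\;\leq\;\varepsilon\,m_Z(X)$$
for every proper zigzag $Z'$ that is not a summand of $\sym Z$. If $Z\neq Z_0,Z_0^\vee$, one can also require $h^1_A=h^1_{BC}$.
\end{thm}

\begin{proof}
By duality we may assume that $Z$ has degree $k\leq n-1$.

If $k=1$, then $Z=Z_0$ and we take the Hopf manifold $(\C^n\setminus\{0\})/2^{\Z}$. Since $b_1=1$, it contains a self-conjugate zigzag contributing to $b_1$, which must be $Z_0$. Its non-zero Hodge numbers are $h^{0,0}=h^{0,1}=h^{n,n-1}=h^{n,n}=1$, which leaves no room for proper zigzags other than $Z_0$ and $Z_0^\vee$.

Let $k\geq2$, and put $r:=k-1$ and $s:=\max\{1,n-k-1\}$. Call a sink of $Z$ {\em axial} if its bidegree is $(k+1,0)$ or $(0,k+1)$. Call a source {\em axial} if it is joined to an axial sink. There are no axial vertices when $k=n-1$.

Let $E:=\C/\Z[e^{2\pi i/3}]$. Fix a large integer $c$, then an integer $\ell$ large in terms of $c$, and put $M:=c\,\ell^{r-1}$. A quantity is {\em negligible} if it is $O(M/c)$. We will construct $X$ with the multiplicities of $\sym Z^{\oplus M}$, for proper zigzags, up to negligible errors. Taking $c$ large then proves the theorem.

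\medskip
\noindent{\em The ambient variety.}
To each vertex $\nu$ of $Z$, other than an axial sink, we assign a type of total degree $r$:
\begin{itemize}
\item the type $(p-1,q)$ to a source of bidegree $(p,q)$ with $p\geq1$;
\item the type $(r,0)$ to a source of bidegree $(0,k)$;
\item the type $(k-p,k-q)$ to a sink of bidegree $(p,q)$.
\end{itemize}
We also assign to $\nu$ a {\em block} $E^c\times(E^\ell)^{r-1}$. On each of its $r$ factors we choose either all the holomorphic coordinate $1$-forms or all their conjugates. We do this so that a product of one chosen form from each factor has the type of $\nu$. This gives $M$ monomials $x_\nu^\alpha$, for $1\leq\alpha\leq M$.

The group $\Psi_\nu:=\{\psi\in\mu_3^r:\psi_1\cdots\psi_r=1\}$ acts on the block, multiplying the chosen forms of the $j$-th factor by $\psi_j$. Put $\Psi:=\prod_\nu\Psi_\nu$. Let $H:=\mu_3\times\mu_2$, and let $\chi$ and $\epsilon$ be the characters given by the two projections. We let $H$ act on the first factor of the block of each source, multiplying the chosen forms by $\bar\chi$.

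Let $A_{ax}$, $A_{so}$, $A_{si}$ be the products of the first factors of the blocks of, respectively, the axial sources, the other sources, and the sinks. Let $A_\infty$ be the product of all the remaining factors.

Take one more copy of $E$, with coordinate $z$, on which $H$ acts through $\chi\epsilon$. Let
$$\Sigma\;\subset\;E\times A_{so}\times Y_{H\times\Psi}$$
be a smooth $(H\times\Psi)$-invariant curve, cut out by divisors in a multiple of the product polarization. The holomorphic coordinate $1$-forms restrict to non-zero, pairwise orthogonal elements of $H^{1,0}(\Sigma)$. Complete them to an orthogonal basis of eigenvectors. Let $H^1(\Sigma)_0$ be the annihilator of $dz$ and $d\bar z$ under the cup product.

Finally put $G:=(H^s\rtimes\mathfrak S_s)\times\Psi$ and
$$Y\;:=\;(\Sigma\times A_{ax}\times E)^s\times E\times A_{si}\times A_\infty\times Y_G\;,\qquad\dim Y_G\geq2k\;.$$
The $i$-th copy of $H$ acts on the $i$-th copy of $\Sigma\times A_{ax}\times E$, through $\chi$ on its last factor. We write $\chi_i,\epsilon_i,z_i,\Sigma_i$ for the objects of the $i$-th copy, and $w_i$ for the coordinate of its last factor. The group $\mathfrak S_s$ permutes the copies. The remaining factor $E$ has coordinate $w'$ and trivial action. The whole of $G$ acts on $Y_G$, so it acts freely on $Y$. For a source $\nu$, we write $x^\alpha_{\nu,i}$ for the monomial $x^\alpha_\nu$ with its first factor taken in the $i$-th copy.

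Let $L$ be an invariant product polarization of $Y$, and put $Q(y):=\int_Yy\,e^L/\int_Ye^L$. The functional $Q$ is multiplicative over the factors of $Y$. On a monomial in our basis of $H^1(Y)$, it vanishes unless the factors come in conjugate pairs.

\medskip
\noindent{\em The base and the bundle.}
Put $\sigma_i:=dw_i\wedge dw'$ and $\gamma_i:=dw_i\wedge d\bar w'$. Introduce generators $\theta_1,\dots,\theta_s$ of type $(1,0)$, where $\theta_i$ has character $\chi_i$. Define conjugate $H^\bullet(Y)$-linear derivations $\del',\delbar'$ by $\del'\theta_i=\sigma_i$ and $\delbar'\theta_i=\gamma_i$.

For a source $\nu$, put $S^\alpha_\nu:=\sum_ix^\alpha_{\nu,i}\theta_i$. If $\nu$ has bidegree $(0,k)$, let $S^\alpha_\nu$ be the conjugate of this sum instead. In all cases $S^\alpha_\nu$ is $G$-invariant and has the bidegree of $\nu$.

For each $\alpha$ and each arrow $\nu\to\nu'$ of $Z$ ending at a non-axial sink, form the class
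$$\xi\;:=\;\del'S^\alpha_\nu\wedge x^\alpha_{\nu'}\qquad\text{or}\qquad\xi\;:=\;\delbar'S^\alpha_\nu\wedge x^\alpha_{\nu'}\;,$$
according as the arrow is $\del$ or $\delbar$. Let $\Xi$ be the sum of all the $\xi+\bar\xi$. It is an invariant class of type $(k,k)$.

The class $\Xi$ is rational and algebraic. Indeed, each of its monomials is a product of classes $d\zeta\wedge d\bar\zeta'$, where $\zeta,\zeta'$ are coordinates on a power of $E$, and such classes are $\Q(e^{2\pi i/3})$-linear combinations of divisor classes. Lemma \ref{lem:cut}, applied to $\lambda=\Xi\,L^{\dim Y-2k}$, gives a $k$-fold $B_0$ such that
\begin{equation}\label{eq:int}
\int_{B_0}y\;=\;\kappa\,Q(y)+\kappa'\,Q(y\,\Xi)\qquad\text{for all }y\in H^{2k}(Y)\;,
\end{equation}
for some $\kappa,\kappa'\neq0$.

If $k=n-1$, put $B:=B_0$. If $k\leq n-2$, take $E^s$ with coordinates $z'_i$, of characters $\epsilon_i$, permuted by $\mathfrak S_s$. Let $B\subset B_0\times E^s$ be the intersection of $s-1$ general invariant divisors in a multiple of a product polarization. Then $\dim B=k+1$, and $H^j(B_0\times E^s)\to H^j(B)$ is bijective for $j\leq k$ and injective for $j=k+1$.

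Consider the forms
$$\theta_i\;=\;dt_i+z_i\,dz_i'+w_i\,dw'-\bar w'\,dw_i\;,\qquad d\theta_i\;=\;dz_i\wedge dz'_i+\sigma_i+\gamma_i\;,$$
where the terms containing $z'_i$ are omitted if $k=n-1$. Lattice translations of the variables $z_i,z'_i,w_i,w'$ lift to holomorphic affine maps that have coefficients in $\Z[e^{2\pi i/3}]$ and preserve the $\theta_i$. So the $\theta_i$ are connection forms of a holomorphic principal $E^s$-bundle over a power of $E$. This bundle is $G$-equivariant, with $t_i$ of character $\chi_i$. Let $P$ be its pull-back to $B$, and put $X:=P/G$.

Then $X$ is a connected $n$-fold. Since $\cC^{0,1}=V^G=0$, Claim 1 in the proof of Proposition \ref{prop:bundle} shows that every class in $H^1_A(X)$ has a closed representative. So $X$ has no zigzag of degree one. We split the rest of the proof into four claims.

\claim{1}{The numbers $b_j(B_0)$, for $j<r$, are negligible. The direct sum of the spaces
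\begin{align*}
\mathrm I&:=\big(H^r(A_\infty)\oplus H^{r-1}(A_\infty)\otimes H^1(A_{si})\big)^\Psi\;,\\
\mathrm{II}_i&:=\big(H^{r-1}(A_\infty)\otimes H^1(A_{ax,i})\big)^\Psi\;,\\
\mathrm{III}_i&:=\big(H^{r-1}(A_\infty)\otimes H^1(\Sigma_i)_0\big)^\Psi
\end{align*}
has negligible codimension in $H^r(B_0)^\Psi$. The space $\mathrm{II}_i$ is spanned by the $x^\alpha_{\nu,i}$, for $\nu$ an axial source, and their conjugates.}
We have $b_j(A_\infty)=O(\ell^j)$, and the other factors of $Y$ do not depend on $\ell$. So the K\"unneth components of degree at most $r$ in $Y\times\mathbb P^m$ whose degree in $A_\infty$ is at most $r-2$ are negligible. So are $H^{r-1}(A_\infty)$ and its products with $dz_i$, $dw_i$, $dw'$ and their conjugates. This gives the first two statements.

For the last one, note that $\Psi_\nu\simeq\mu_3^{r-1}$, with coordinates $\psi_2,\dots,\psi_r$. A class of character $\psi_1^{-1}=\psi_2\cdots\psi_r$ in $H^{r-1}(A_\infty)$ must therefore involve exactly one chosen form from each of the last $r-1$ factors of the block of $\nu$.

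\claim{2}{Let $y,y'$ be monomials in the spaces of Claim 1, and let $e$ be one of the classes $\sigma_i,\gamma_i,\bar\sigma_i,\bar\gamma_i$. Then $\int_{B_0}y\,y'e\neq0$ if and only if $y\,y'e$ is, up to sign, a monomial of $\Xi$. In that case one of $y,y'$ is some $x^\alpha_{\nu,i}$ or its conjugate, and the other is some $x^\alpha_{\nu'}\in\mathrm I$ or its conjugate.}
We have $Q(yy'e)=0$, because $dw_i$ or $d\bar w_i$ is unpaired. A monomial $\xi_0$ of $\Xi$ has $2k$ factors, no two of them conjugate. So $Q(yy'e\,\bar\xi_0)\neq0$ exactly when $yy'e=\pm\xi_0$. Now use \eqref{eq:int}. The last statement holds because a monomial $x^\alpha_\nu$ has no $\Psi_\nu$-invariant sub-monomial other than $1$ and itself.

\claim{3}{Up to negligible errors, the proper zigzags of $\cD^k(\cC)$ are $M$ copies of $Z\oplus\bar Z$.}
By Claim 1 and Lemma \ref{lem:stable}, we may restrict the sources to the invariants of $\bigoplus_i(\mathrm{II}_i\oplus\mathrm{III}_i)\otimes V$. These have a basis of sums of monomials containing the $S^\alpha_\nu$ and their conjugates.

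On these sources, $\del_1$ and $\delbar_1$ have components in $H^{k+1}(B_0)^G$, given by $\del'$ and $\delbar'$. We may divide $H^{k+1}(B_0)^G$ by the annihilator of the spaces of Claim 1, which is negligible. By Claim 2, in the basis dual to the monomials, $\del'$ and $\delbar'$ then have non-zero entries exactly along the arrows with non-axial sinks of $M$ copies of $Z$ and $M$ copies of $\bar Z$.

If $k\leq n-2$, there are also components in $H^k(B_0)\otimes H^1(E^s)$, coming from $dz_i\wedge dz_i'$ and its conjugate. They vanish on the sources built from the $\mathrm{III}_i$, which are killed by $dz_i$ and $d\bar z_i$. For an axial source $\nu$, they send $\sum_ix^\alpha_{\nu,i}\theta_i$ to $\pm\sum_ix^\alpha_{\nu,i}\,dz_i\,dz'_i$. These classes have type $(k+1,0)$, and they are linearly independent because $H^k(Y)\to H^k(B_0)$ is injective. Together with their conjugates, they supply exactly the axial sinks.

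\claim{4}{If $k\leq n-2$, conditions {\rm(a)} and {\rm(b)} of Proposition \ref{prop:bundle} hold with $\eta$ negligible.}
Let $y\in H^\bullet(B_0)$, and let $y'\in H^\bullet(E^s)$ be a monomial of degree at most $3$, with $yy'$ of degree $2k+2$. Then $\int_Byy'$ vanishes unless $y'=\pm dz'_j\wedge d\bar z'_j$ for some $j$. In that case it equals $\int_{B_0}y$ times a non-zero constant independent of $j$.

We prove (a). Up to negligible codimension, $\cC^{k-1}$ consists of the invariants of $(\mathrm I\oplus\bigoplus_i\mathrm{II}_i\oplus\bigoplus_i\mathrm{III}_i)\otimes\Lambda V$. Put $\omega_j:=\theta_j\wedge\bar\theta_j$, and let $\Lambda_j$ be the contraction with $\omega_j$. Let $y,y'$ lie in the spaces of Claim 1, and let $\tau\in\Lambda V$. By the previous paragraph and \eqref{eq:int},
\begin{equation}\label{eq:D}
\int_By'\,D(y\otimes\tau)\;=\;\kappa''\sum_jQ(y'y\,dz_j\,d\bar z_j)\,\Lambda_j\tau\;,\qquad\kappa''\neq0\;.
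\end{equation}
The form $Q(y'y\,dz_j\,d\bar z_j)$ makes the spaces of Claim 1 mutually orthogonal. It vanishes on $\mathrm{III}_j$. On each of the other spaces it is a non-zero multiple of $Q(y'y)$, independent of $j$. This last form is non-degenerate there by the Hard Lefschetz theorem.

Let $e_l$ denote the elementary symmetric polynomials. The invariants of $\mathrm I\otimes\Lambda V$ are sums of terms $y\otimes e_l(\omega_1,\dots,\omega_s)$. The other invariants are $\mathfrak S_s$-symmetrizations of sums of terms
$$y\otimes\tau_1\,e_l(\omega_2,\dots,\omega_s)\;,\qquad y\in\mathrm{II}_1\text{ or }y\in\mathrm{III}_1\;,\quad\tau_1\in\{1,\theta_1,\bar\theta_1,\omega_1\}\;.$$
For $y\in\mathrm{II}_1$, invariance forces $\tau_1\in\{\theta_1,\bar\theta_1\}$. So for these terms the index $j=1$ never contributes to \eqref{eq:D}. In every case, the sum of the relevant $\Lambda_j$ maps a non-zero $e_l$ with $l\geq1$ to a positive multiple of $e_{l-1}$. Hence only terms with $l=0$ occur in $\ker D$.

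The elements of $\ker D$ of fibre degree at least $2$ are therefore of the form $\sum_iy_i\,\omega_i$, with $y_i\in\mathrm{III}_i$ fixed by the $i$-th copy of $H$. Such a $y_i$ is killed by $dz_i$ and $d\bar z_i$. By Claim 2, its products with $\sigma_i,\gamma_i,\bar\sigma_i,\bar\gamma_i$ annihilate the spaces of Claim 1, so they lie in a negligible subspace of $H^{k+1}(B_0)$. This proves (a).

We prove (b). The group $\mu_2^s\times\Psi$ acts trivially on $V$. By Claim 1, up to negligible codimension, the classes in $H^k(B)$ that it fixes lie in
$$H^k(B_0)\;\oplus\;\bigoplus_j\mathrm{III}_j\otimes\langle dz'_j,d\bar z'_j\rangle\;.$$
It is enough to show that $\int_Byy'e=0$ for $y,y'$ in these summands and for each term $e$ of $d\theta_i$. The conjugate terms are treated in the same way.

If $e=dz_i\wedge dz'_i$, a non-zero integral requires $y$ or $y'$ to lie in $\mathrm{III}_i\otimes d\bar z'_i$. But this space is killed by $dz_i$. If $e$ is $\sigma_i$ or $\gamma_i$, a non-zero integral requires both $y$ and $y'$ to come from some $\mathrm{III}_j$. The integral then vanishes by Claim 2. This proves (b).

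\smallskip

By Claims 1 and 4, Proposition \ref{prop:bundle} applies with $\eta$ negligible. Together with Claim 3, it gives the required multiplicities in degrees at most $n-1$. Those in the remaining degrees follow by duality.
\end{proof}

In dimension three, four of the five exceptional zigzags can be isolated exactly. Let $Z_1:=[(0,1)\to(1,1)\leftarrow(1,0)\to(2,0)]$, and let $Z_2$ be the whole chain \eqref{eq:deg1}.

\begin{ex}\label{ex:three}
Let $G=\mu_2$ act by $-1$ on $E^2$, with coordinates $z,z'$. Let $B\subset E^2\times Y_G$ be a smooth invariant complete intersection surface, cut out by ample divisors. As above, there are equivariant $E$-bundles over $B$ with $\theta$ invariant and $d\theta=\sigma+\gamma$ equal to any one of
$$dz\wedge dz'\;,\qquad d\bar z\wedge dz'\;,\qquad(dz+d\bar z)\wedge dz'\;,\qquad dz\wedge(dz'+d\bar z)\;.$$
Here $\sigma$ and $\gamma$ are the components of type $(2,0)$ and $(1,1)$.

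In each case $\cC^1=0$, and $D(\theta\wedge\bar\theta)=\gamma\bar\gamma-\sigma\bar\sigma$ is non-zero in $H^4(B)$. So Proposition \ref{prop:bundle} applies with $k=1$ and $\eta=0$. Up to conjugation and duality, the only proper zigzag of the resulting threefold is, respectively, $(1,0)\to(2,0)$, $(1,0)\to(1,1)$, $(1,1)\leftarrow(1,0)\to(2,0)$, and $Z_2$.
\end{ex}

We come to the description of all the inequalities.

\begin{thm}\label{thm:C}
Let $n\geq3$, and let $\Phi$ be a defect.
\begin{itemize}
\item[(i)] One has $\Phi\geq0$ on all compact complex $n$-folds with $\Delta^1=0$ if and only if $\Phi\sym Z\geq0$ for every non-exceptional admissible $Z$. In this case, for $C$ large, $\Phi+C\Delta^1$ is non-negative on every admissible $\sym Z$, and hence on every compact complex $n$-fold.
\item[(ii)] One has $\Phi\geq c\sum_k\Delta^k$ on all compact complex $n$-folds with $\Delta^1=0$, for some $c>0$, if and only if $\Phi\sym Z>0$ for every non-exceptional admissible $Z$.
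\item[(iii)] Let $n=3$, and let $\Phi$ be a linear combination of the numbers $h^{p,q}_\sharp$, for $\sharp\in\{BC,A,\delbar,\del\}$, minus a non-negative combination of Betti numbers. Then $\Phi\geq0$ on all compact complex threefolds if and only if $\Phi\sym Z\geq0$ for every admissible $Z$.
\end{itemize}
\end{thm}

\begin{proof}
In (i) and (iii), sufficiency follows from \eqref{eq:phi}. For necessity in (i), apply \eqref{eq:phi} to the manifolds of Theorem \ref{thm:B}, divide by $m_Z(X)$, and let $\varepsilon\to0$. The last statement of (i) holds because $\Delta^1\sym Z>0$ for exceptional $Z$.

Since $\sum_k\Delta^k$ is positive on every proper zigzag, (ii) follows from (i) applied to $\Phi-c\sum_k\Delta^k$.

For (iii), Theorem \ref{thm:B} and Example \ref{ex:three} cover every admissible zigzag except $Z_1$, up to symmetry. The complexes $Z_1\oplus\bar Z_1$ and $Z_0\oplus Z_2$ have the same numbers $h^{p,q}_\sharp$, by \eqref{eq:count}, and the first one has no de Rham cohomology. Hence $2\,\Phi\sym{Z_1}\geq\Phi\sym{Z_0}+\Phi\sym{Z_2}\geq0$.
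\end{proof}

For the bigraded numbers the answer becomes explicit. Let $\mathcal L$ be the real vector space spanned by the arrays $(h^{p,q}_\sharp)$ of the complexes $\sym Z$, where $Z$ is admissible or a dot. It contains the array of every compact complex $n$-fold.

\begin{cor}\label{cor:list}
Let $\Phi$ be a defect involving only the numbers $h^{p,q}_\sharp$. If $n=3$ and $\Phi\geq0$ on all threefolds, then $\Phi\geq0$ at every point of $\mathcal L$ satisfying \eqref{eq:AT} and \eqref{eq:new}. For $n\geq4$ the same is true when both the manifolds and the points of $\mathcal L$ are required to satisfy $h^1_A=h^1_{BC}$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:C}(iii) and Theorem \ref{thm:B}, it is enough to write such a point as a non-negative combination of admissible zigzags, plus an arbitrary combination of dots. Indeed, this expression can then be symmetrized, and it contains no zigzag of degree one if $h^1_A=h^1_{BC}$.

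The point is given by real numbers $\delta,a,f,u,v,x,y$, of any sign, that satisfy \eqref{eq:count}, \eqref{eq:arrows} and the symmetries. Put $\rho:=\Theta-R$. This function vanishes unless $0\leq p,q\leq n-1$. It satisfies $\rho^{p,q}=\rho^{q,p}=\rho^{n-1-q,n-1-p}$, because the last substitution lowers $\Theta^{p,q}$ and $R^{p,q}$ by the same amount, namely the second entry of the maximum defining $\Theta^{p,q}$. Add to the given numbers the quantities
\begin{gather*}
\dot a^{p,q}=-\dot f^{p,q}=\rho^{p,q}-\rho^{p-1,q-1}\;,\qquad \dot\delta=-\dot u-\dot x\;,\\
\dot u^{p,q}=\dot v^{q,p}=-\rho^{p,q}-\rho^{p-1,q}\;,\qquad \dot x^{p,q}=\dot y^{q,p}=-\rho^{p,q-1}-\rho^{p-1,q-1}\;.
\end{gather*}
This preserves \eqref{eq:count}, \eqref{eq:arrows}, the symmetries and the support in $[0,n]^2$, and it replaces $R$ by $\Theta$.

Now $a^{p,q}=\Theta^{p,q}-\Theta^{p-1,q-1}$ lies between $0$ and $\Delta^{p,q}$, so $a,f\geq0$. By \eqref{eq:U} and \eqref{eq:new} we have $u\geq0$, and by symmetry $v,x,y\geq0$.

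These six numbers still vanish at the corners. For $a$ and $f$ this holds because $\Delta$ vanishes there. We have $u^{n,0}=0$ because $U^{n,0}=0$ on $\mathcal L$, and $x^{0,0}$ has not changed. The remaining cases follow from \eqref{eq:arrows} and the symmetries.

Finally, by \eqref{eq:arrows}, any vertex of positive weight extends to a zigzag all of whose vertices have positive weight. Subtracting the largest possible multiple of this zigzag and repeating gives the required expression.
\end{proof}

Two problems remain open. The first is to isolate $Z_1$ for $n=3$, and the five exceptional zigzags for $n\geq4$, or else to find an inequality of analytic origin that prevents this. Our construction does not decide it, since in degree one it produces only bounded multiplicities. The second is to decide whether one can take $\varepsilon=0$ in Theorem \ref{thm:B}.

\end{document}
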